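\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[superscript]{cite}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\def\f{\mathfrak}
\def\C{\mathbb C}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{THE HYPERGRAVITY ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Lie algebras required by \v Sija\v cki's Hypergravity: those whose generators are the states of one infinite-dimensional irreducible representation of $\overline{SL}(n,R)$, $n\ge3$, acting by automorphisms. The structure constants are assumed to grow at most polynomially with the spin. No ansatz or locality is assumed. We treat in turn: (i) algebras of fields on flag manifolds, (ii) the reduction of an arbitrary solution to a simple local algebra, (iii) its large-spin limit, (iv) the resulting classical states, and (v) the dimension of the local algebra. There are exactly two solutions for $n=3$ and four for $n=4$. For $n\ge5$ there are seven if $n$ is odd and eight if $n$ is even. None of the representations is unitary or spinorial. For $n=3$ we give the structure constants explicitly; they are not of the originally proposed form.
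\end{abstract}

\v Sija\v cki\cite{S} proposed a Yang--Mills-like theory of gravity whose gauge generators fill an infinite-dimensional irreducible representation of $\overline{SL}(4,R)$. For $\overline{SL}(3,R)$ he wrote a commutator with two $3j$ symbols and an undetermined function $\Delta(j\,j'\,j'')$, leaving the Jacobi identity and covariance under shears unsolved. We solve both conditions for all $n\ge3$.

We know of no earlier solution. (The spin-$5/2$ theories also called hypergravity\cite{Ra} are a different subject.) Invariant products have been studied on finite-dimensional irreducible representations,\cite{BH} and on infinite sums of unitary ones.\cite{KMP} The closest structure theorems are those of Guillemin and Block,\cite{GB} and of Mathieu.\cite{Ma} They require linear compactness, a minimal ideal, or a grading with finite-dimensional components, none of which is given here. Current algebras on compact homogeneous spaces, with Clebsch--Gordan structure constants, are well known.\cite{CMR} Our result is that a short list of twisted current algebras solves the problem, and that nothing else does.

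A \emph{hypergravity algebra} will mean an infinite-dimensional irreducible complex Harish-Chandra module $V$ of $\overline{SL}(n,R)$ with a nonzero Lie bracket, such that $\f g=\f{sl}(n,\C)$ acts by derivations and
\begin{equation}\label{poly}
\|[x,x']\|\le C\,\|\Lambda^Cx\|\,\|\Lambda^Cx'\| .
\end{equation}
The norm comes from any Hilbert realization in which the maximal compact subgroup acts unitarily, and $\Lambda=1+|\mu|$ on its component of highest weight $\mu$. The letter $C$ denotes varying constants. A central element acts by a scalar $z$, and covariance of the bracket gives $z^2=z$. Spinorial representations are thus excluded, and we may take $G=SL(n,R)$, $K=SO(n)$. Let $B=MAN$ be the upper triangular subgroup, with $M$ the diagonal sign matrices. Lie algebras are complexified, $(X,Y)=\operatorname{tr}XY$, and $E^*$ is the full dual of $E$.

We use the following standard facts\cite{W,BK} about a Harish-Chandra module $E$, which always has finite length. It is finitely generated over $U(\f n)$, and $\bigcap_j\f n^jE=0$. If $\f l+\f u$ is a standard parabolic subalgebra, $E/\f uE$ is a Harish-Chandra module for $\f l$. The vectors of $E$ are analytic, and $\dim E_{\Lambda\le R}$ grows polynomially. The smooth completion $E^\infty$, defined by the norms $\|\Lambda^sx\|$, is independent of the realization, functorial, and generated from $E$ by the Schwartz algebra of the group. In particular, (\ref{poly}) says that the bracket extends continuously to $V^\infty$.

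\section{Algebras of Fields on Flag Manifolds}

Let $a+b+c=n$, with $a,c\ge0$ and $b\ge2$. The block triangular subgroup $P_{abc}$ acts on $\f s=\f{sl}(b,\C)$ by conjugation with its middle block. Let $\Gamma(a,b,c)$ be the space of $K$-finite sections of $G\times_{P_{abc}}\f s$. A section assigns a traceless endomorphism of the complexification of $F_{a+b}/F_a$ to each real flag $F_a\subset F_{a+b}$. The pointwise commutator is a covariant Lie bracket satisfying (\ref{poly}). It remains to decide irreducibility.

For a character $\chi$ of $B$, let $I(\chi)$ consist of the $K$-finite functions with $F(gq)=\chi(q)F(g)$, $q\in B$. Embeddings of an irreducible $V$ in $I(\chi)$ correspond to $(\f b,M)$-eigenvectors in $V^*$ of character $\chi$. Let $\theta=e_{a+1}-e_{a+b}$ be the highest root of $\f s$, viewed also as a character of $B$. The map $x\mapsto(E_\theta,x)$ embeds $\Gamma(a,b,c)$ in $I(\theta)$.

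We need this part of the Langlands classification for $GL(n,R)$.\cite{Kn} A principal series with weakly ordered exponents has a unique irreducible submodule $J$, which occurs once among its composition factors. The series in the opposite order has $J$ as its unique irreducible quotient. Two such $J$ are equivalent exactly when their inducing characters differ by a permutation.

Put $\sigma_1=\operatorname{sgn}(t_at_{a+1})$ and $\sigma_2=\operatorname{sgn}(t_{a+b}t_{a+b+1})$ on $M$, omitting $\sigma_1$ if $a=0$ and $\sigma_2$ if $c=0$.

\begin{lemma}\label{lang}
Let $V$ be irreducible and nontrivial.

(a) The $(\f a+\f n)$-invariant subspace of $V^*$ has dimension at most one, and contains no nonzero $M$-invariant vector.

(b) The set $\Sigma$ of characters $\epsilon$ of $M$ with $V\subset I(\epsilon\theta)$ is empty or a coset of a subgroup of $\langle\sigma_1,\sigma_2\rangle$. Each embedding is unique up to scale. If $1\in\Sigma$, then $V\subset\Gamma(a,b,c)$.
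\end{lemma}

\begin{proof}
The sequences $\rho$ and $\rho+\theta$ are non-increasing, where $\rho$ is the half-sum of positive roots. On restriction to $G$, each $J$ is irreducible or a sum of two inequivalent modules, and it is the socle of its principal series. A constituent determines $J$ up to a character of the determinant, which is trivial on $M$. So the possible $\epsilon$ form one orbit of the permutations fixing the exponents. For $\rho$ this group is trivial, and the socle of $I(1)$ is the constants. For $\rho+\theta$ it is generated by the disjoint transpositions $(a,a+1)$ and $(a+b,a+b+1)$. Each fixes $\epsilon$ or multiplies it by the corresponding $\sigma_i$. Finally, $\Gamma(a,b,c)$ is $GL(n,R)$-invariant in $I(\theta)$, so it contains $J$.
\end{proof}

\begin{prop}\label{irr}
$\Gamma(a,b,c)$ is irreducible if and only if $\min(a,b)\le2$, $\min(b,c)\le2$, and either $ac=0$, or $\min(a,c)=1$ and $b$ is odd.
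\end{prop}

\begin{proof}
We first work with general linear groups. For $1\le r\le r'$, let $D_\beta$ be the module of functions on $(r+r')\times r$ matrices of rank $r$ with $F(xg)=|\det g|^\beta F(x)$. Its structure is known.\cite{HL} The $O(r+r')$-types are $2\mu$, $\mu_1\ge\dots\ge\mu_r\ge0$, each occurring once. Distinct types are connected by the steps $\mu\to\mu\pm e_i$. For $\beta\ge0$ no lowering step vanishes, and a raising step vanishes exactly when $2\mu_i=\beta+i-1$. Hence $D_0/\C$ is irreducible exactly when $r\le2$, and $D_b$ is irreducible exactly when $r=1$ and $b$ is odd.

Let $c=0$, $a>0$ and $r=\min(a,b)$. The module $D_0\otimes\f g$ is filtered by modules induced from the Levi constituents of $\f g$. Their highest weights are $e_1-e_n$, $e_1-e_a$, $0$, $e_{a+1}-e_a$ and $\theta$. Only the last gives the infinitesimal character of $\Gamma(a,b,0)$. This module is therefore the translation of $D_0$ to the wall of the simple root outside the Levi factor.

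Translation to a wall is exact. It kills the irreducible modules having that root in their $\tau$-invariant, and keeps the others irreducible.\cite{V} Every constituent of $D_0$ has the simple Levi roots in its $\tau$-invariant. Thus only a finite-dimensional constituent is killed, and the list of types shows that this is $\C$. So $\Gamma(a,b,0)$ has the length of $D_0/\C$. The case $a=0$ follows by the automorphism $g\mapsto(g^T)^{-1}$.

In general, write $\Gamma(a,b,c)=\pi_1\times\pi_2\times\pi_3$ in normalized induction. Up to twists and duality, the three pairwise products are $\Gamma(a,b,0)$, $\Gamma(0,b,c)$, and $D_b$ with $r=\min(a,c)$. Permuting factors preserves composition factors, so all three must be irreducible. If they are, the factors commute, and $\Gamma\cong\pi_3\times\pi_2\times\pi_1$. Then $J$ is both the unique irreducible submodule and a quotient of $\Gamma$. It occurs once, so $\Gamma=J$.

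Restriction to $G$ splits $J$ only if $J\cong J\otimes\operatorname{sgn}\det$. This requires every entry of $\rho+\theta$ to be repeated. That happens only for $(1,2,1)$, which is already excluded.
\end{proof}

\section{Global vs.\ Local Algebras}

From now on $V$ is an arbitrary hypergravity algebra. In the examples, a point of the flag manifold gives a maximal ideal. We recover such a point from the bracket, using the Taylor map of Guillemin and Block.\cite{GB}

\begin{prop}\label{local}
There is a maximal ideal $\f m\subset V$ whose stabilizer in $\f g$ is the Lie algebra $\f p=\f l+\f u$ of a standard parabolic subgroup $P$, possibly $G$. The local algebra $S=V/\f m$ is simple and non-abelian, and:

(a) the natural map $U(\f g)\otimes_{U(\f p)}S^*\to V^*$ is injective;

(b) $\f u$ acts trivially on $S$, and $\Omega_{\f l}+Z_0$ acts by a scalar $\gamma$, where $\Omega_{\f l}$ is the Casimir element and $Z_0$ lies in the centre $\f z$ of $\f l$;

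(c) $S$ is a Harish-Chandra module for the connected Levi subgroup, and its bracket satisfies (\ref{poly}).
\end{prop}

\begin{proof}
Fix $0\ne w\in V$ and put $V_i=U_i(\f g)w$. Irreducibility gives $V=[V,V]$, so $w\in[V_r,V_r]$ for some $r$. By the Leibniz rule,
\[
V_i\subset\sum_{i'+i''\le i+2r}[V_{i'},V_{i''}].
\]
Thus $V_i$ is spanned by brackets of $t$ factors whose indices total at most $i+2r(t-1)$. For $t>i$, one factor lies in $V_{2r}$. So $V$ is generated as an ideal by a finite-dimensional $K$-stable space $F_0$, and every proper ideal lies in a maximal one.

Let $\f m$ be any maximal ideal, with stabilizer $\f p$. The quotient $S$ is simple, perfect and of countable dimension. By Schur's lemma and the density theorem, for finite-dimensional $E$,
\begin{equation}\label{dens}
\text{every $S$-submodule of $S\otimes E$ has the form $S\otimes E'$.}
\end{equation}
Take a basis $X_1,\dots,X_d$ of a complement to $\f p$, and put $g(t)=e^{t_1X_1}\cdots e^{t_dX_d}$. Then $\iota(x)=g(t)x\bmod\f m$ is a Lie homomorphism $V\to S[[t]]$. By (\ref{dens}) and the definition of $\f p$, the linear terms of $\iota(\f m)$ are arbitrary. Taking brackets shows that $\iota$ is onto modulo every power of $(t)$. With the Poincar\'e--Birkhoff--Witt theorem this gives (a).

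The centre of $U(\f g)$ acts on $V^*$ by scalars. Taking leading terms in (a), we find that all homogeneous invariant polynomials of positive degree vanish on $\f p^\perp$. So $\f p^\perp$ consists of nilpotent matrices. Any subalgebra with this property is parabolic. Indeed, $\f p^\perp$ is isotropic, hence an ideal of $\f p$. By Engel's theorem it lies in the nilradical of a Borel subalgebra, and $\f p$ contains that Borel subalgebra.

The Casimir element of $\f g$ is the sum of $\Omega_{\f l}$, an element of $\f z$, and $2\sum_{\alpha\in\f u}E_{-\alpha}E_\alpha$. Applying it to $1\otimes S^*$ in (a) proves (b).

We next move $\f p$ to standard position. Choose $\f m$ so that $\f r=\{X:XV\subset\f m\}$ has maximal dimension. This is an ideal of $\f p$ containing $\f u$. It determines $\f p$, since $\f u$ is the set of nilpotent matrices in its radical. For $g\in G_\C$, let $I_g$ be the ideal generated by $(\Ad g\,\f r)V$. Choose $g_0$ with $\Ad g_0\,\f p$ standard.

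Suppose that $I_{g_0}=V$. Then, for some $j$ and some finite-dimensional $K$-stable $F$,
\[
F_0\subset\sum_{i\le j}(\ad F)^i(\Ad g\,\f r)F
\]
at $g=g_0$, and hence throughout the dense open set $K_\C g_0P_\C$. This is a rank condition on finite matrices. It therefore holds for $g=g(t)^{-1}$ over the fraction field of $\C[[t]]$. But $\iota$ kills the right side for this $g$, so $F_0\subset\f m$, a contradiction. Thus $I_{g_0}$ lies in a maximal ideal. By maximality of $\dim\f r$, the corresponding kernel is exactly $\Ad g_0\,\f r$. We replace $\f m$ by this ideal.

Finally, $S$ is a quotient of $V/\f uV$. Frobenius reciprocity and functoriality extend $V\to S$ to a continuous map $V^\infty\to S^\infty$. It is onto, since its image is stable under the Schwartz algebra of the derived Levi group. For $x\in V$, each isotypic component of the image of $[x,x']$ depends on only finitely many components of the image of $x'$. By continuity this remains true for $x'\in V^\infty$. So the kernel is stable under $\ad V$, and hence is an ideal of $V^\infty$. The open mapping theorem gives (c).
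\end{proof}

Let $M_0\subset M$ be the stabilizer of $\f m$. The ideals $m\f m$, $m\in M/M_0$, are distinct and have non-abelian simple quotients. By the Chinese remainder theorem, the subspaces $mS^*\subset V^*$ are independent. Consequently,
\begin{equation}\label{crt}
\operatorname{Ind}_{M_0}^M S^*\subset V^* .
\end{equation}

\section{Generators at Large Spin}

In this section and the next we \emph{assume that $S$ has no nonzero finite-dimensional quotient $\f l$-module}. Section 5 will show that this is impossible.

Let $\f h\ne0$ be the sum of the simple ideals of $\f l$ that act nontrivially on $S$. Let $H$ be the corresponding product of real special linear groups, and $K_H=K\cap H$. Now $\Lambda$ refers to $K_H$. The Lie algebra $\f L=\f h\ltimes S$ acts on $S$, and a \emph{word} in $\f L$ denotes a product of these operators.

The first step follows the idea of Kharchenko's theorem on differential identities.\cite{Kh} Proposition \ref{local}(b), applied to a bracket, gives
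\[
2\sum_i\bigl[[X_i,x],[X^i,x']\bigr]=-\gamma[x,x']
\]
for dual bases of $\f l$. Consider the tensors $\sum w_i\otimes Y_i\in S\otimes\f l$ for which $\sum w_iY_i$ is a sum of two-letter words in $S$. They form an $S$-submodule $S\otimes E'$. Since $S$ is perfect, it contains every $\sum[X_i,x]\otimes X^i$. Thus $E'^\perp$ acts trivially on $S$, and $\f h\subset E'$. For all $w\in S$ and $X\in\f h$ we obtain an operator identity
\begin{equation}\label{key}
wX=\sum_i x_ix_i',\qquad x_i,x_i'\in S .
\end{equation}

\begin{lemma}\label{decay}
There are $w\in S$ and unit vectors $v$, with $\Lambda v=Rv$ and $R$ arbitrarily large, such that $\|[w,v]\|\ge R^{-C}$.
\end{lemma}

\begin{proof}
Otherwise every word containing a letter of $S$ is a band operator with rapidly decreasing entries, and has a cyclic trace. These traces are not all zero. Indeed, by density and averaging over $K_H$, some $K_H$-invariant sum of words in $S$ is the identity on an isotypic component. It is block diagonal and of trace class, so one of its powers has nonzero trace.

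Let $k$ be the least length at which a trace is nonzero. The trace at this length is a symmetric invariant $k$-linear form $T$, defined when some argument is in $S$. Choose the largest $j\le k-1$ for which the functionals
\[
\ell=T(X^j,\,\cdot\,,x_1,\dots,x_{k-j-1})\in S^*,\qquad X\in\f h,\ x_i\in S,
\]
are not all zero. They are $K_H$-finite, and $X\ell=0$. For $j=k-1$ this is invariance under $X$. For smaller $j$ it follows by applying invariance under $S$ to $T(X^{j+1},x_1,\dots,x_{k-j-1})=0$.

So a generic $X$ has a kernel in the contragredient module. The vectors on which $X$ acts locally finitely form a submodule, so $X$ is locally finite on an irreducible submodule. It then preserves a good filtration and vanishes on the associated variety. There are finitely many such varieties, all nonzero by our assumption. A generic $X$ vanishes on none of them.
\end{proof}

A \emph{relation} is an element of $U(\f L)$ acting as zero on $S$. Its \emph{symbol} is its leading term, a polynomial on $\f L^*$. By finite length, some power of each basic invariant polynomial of $\f h$ is such a symbol. Also, if an element of $\f z$ has an eigenvector $w\in S$ with nonzero eigenvalue, then some power of $w$ is a relation, because $\f z$ has finite spectrum. Fix $p_0\ge2$ bounding the degrees of these powers.

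A \emph{classical state} is a point $y=(\xi,\ell)\in\f h^*\oplus S^*$ at which the symbols of all relations of degree at most $p_0$ vanish. These equations are stable under $\ad\f L$. Hence $y\circ e^{\ad z(\tau)}$ satisfies them for $z(\tau)\in\tau\f L[[\tau]]$. Identifying $\f h^*$ with $\f h$, we get
\begin{equation}\label{nil}
\xi(\tau)=(y\circ e^{\ad z(\tau)})|_{\f h}\quad\text{is nilpotent.}
\end{equation}

Call a smooth family $\ell_g\in S^*$ \emph{covariant} if $\frac d{d\tau}\ell_{g\exp\tau X}(x)|_{\tau=0}=\ell_g([X,x])$, and likewise for families in $\f L^*$. Fix a finite-dimensional $K_H$-stable space $W$ that generates $S$ over $U(\f h)$ and contains the $w$ of Lemma \ref{decay}. Put $\varphi(g)=\|\ell_g|_W\|$. The function $\ell_g|_W$ is killed by a fixed polynomial in the elliptic operator $\Omega_{\f h}-2\Omega_{K_H}$. Covariant families are therefore analytic, and interior estimates give
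\begin{equation}\label{ell}
|\ell_g(x)|\le C_x\,\delta^{-C_x}\sup_{g\mathcal B_\delta}\varphi ,\qquad x\in S,\quad 0<\delta\le1 .
\end{equation}
Here $\mathcal B_\delta$ is the ball about $1$ in a left-invariant metric on $H$.

\begin{prop}\label{exist}
There is a covariant family of classical states on $H$ with $\ell_g\ne0$.
\end{prop}

\begin{proof}
We obtain approximate states from an extremal problem, as in the Wiman--Valiron method. Take $v,R$ from Lemma \ref{decay}, with $v$ in one isotypic component. Let $k$ be an odd integer nearest $R^\alpha$. We fix a small $\alpha>0$, then a much smaller $\eta>0$, and let $R\to\infty$. Exponents called $C$ do not depend on $\alpha$, $\eta$ or the integer $s$ below.

\emph{(i) Norms.} For $1\le j\le k$ put $\|x\|_j=\|\Lambda^se^{j\Lambda/k^2}x\|$, and write $\|g\|=\|\Ad g\|$. For large $k$,
\begin{align}
\|[x,x']\|_{j-1}&\le\kappa\|x\|_j\|x'\|_j, &&\kappa=C_sk^C,\label{br}\\
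\|gx\|_j&\le C_{s,x}\|g\|^{s+C}, &&x\in S,\ \|g\|\le\sqrt k .\label{an}
\end{align}
For (\ref{br}), decompose into shells of $\Lambda$. The bracket of shells $\lambda,\lambda'$ has $\Lambda\le\lambda+\lambda'$, and the spare factor $e^{-(\lambda+\lambda')/k^2}$ absorbs the loss in (\ref{poly}). For (\ref{an}), expand the exponential and use the analytic-vector bound $\|\Lambda^igx\|\le C_x^{i+1}\|g\|^{i+C}\,i!$. We take $\alpha$ so small that $k^2\kappa\le R^{1/8}$.

Define
\[
m_j=\max_{\|z\|_j\le1}\|z^jv\|,\qquad \mathcal M(s)=\max_{1\le j\le k}m_jR^{-j/4}.
\]
The maxima exist because the unit balls are compact in $S^\infty$. Decomposing the $j$ factors into shells $\lambda_i$ gives terms of norm at most $(C(R+\sum\lambda_i))^{Cj}e^{-\sum\lambda_i/k^2}$. Summing them gives $m_j\le R^{Cj}$.

\emph{(ii) A lower bound.} Let $T_i$ be the supremum of
\[
\|(g_1w_1)\cdots(g_iw_i)X_1\cdots X_{k-i}\,v\|
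\]
over $g_l\in\mathcal B_{i/k}$ and unit vectors $w_l\in W$, $X_l\in\f h$. Applying $w\,\Omega_{K_H}^{(k-1)/2}$ to $v$ gives $T_1\ge R^{-C}(R/C)^{k-1}$. Use the conjugate of (\ref{key}) by $g_i$, and then (\ref{ell}) with $\delta=1/k$ on each new factor. This gives $T_i\le Ck^CT_{i+1}$. Hence $T_k\ge R^{7k/8}$ for small $\alpha$.

Let $A_i$ be the supremum of $\|z_1\cdots z_iv\|$ over $\|z_l\|_i\le1$. Polarization bounds the symmetrized word by $e^im_i$. Reordering costs at most $k^2$ commutators, so (\ref{br}) gives $A_i\le e^im_i+R^{1/8}A_{i-1}$. Also $A_k\ge C_s^{-k}T_k$ by (\ref{an}). For large $R$ we conclude that
\[
R^{k/2}\le\mathcal M(s)\le R^{Ck}.
\]
In particular, a maximizing index satisfies $j\ge k/C$.

\emph{(iii) Choice of $s$.} The function $\mathcal M$ is non-increasing. Among a bounded number of values $s=2,4,8,\dots$, depending only on $\eta$, one therefore has $\mathcal M(s/2)\le R^{\eta j}\mathcal M(s)$, with $j$ maximizing for $s$. Pass to a subsequence with this $s$ fixed. Let $z$ be a maximizer for $m_j$, and put $\ell(x)=\langle x,z\rangle_j$.

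Homogeneity gives $\|\Lambda^{-s/2}z\|_j\ge R^{-\eta}$. So the part of $z$ with $\Lambda\le\lambda:=(2R^\eta)^{2/s}$ has $j$-norm at least $R^{-\eta}/2$. It follows that, in the original norm,
\begin{equation}\label{low}
\|\ell|_{\Lambda\le\lambda}\|\ge R^{-\eta}/2 .
\end{equation}

\emph{(iv) Approximate multiplicativity.} Fix $p\le2p_0$. Let $A_i'$, $i\le j$, be defined like $A_i$, but with all except at most $p$ letters equal to $z$. Cauchy's estimate at radius $1/i$ bounds the symmetrized words by $C_pm_i$. Thus $A_i'\le C_pm_i+R^{1/8}A_{i-1}'$. The choice of $j$ now gives
\begin{equation}\label{short}
A_i'\le C_p\,m_jR^{-(j-i)/4}.
\end{equation}

Choose a unit vector $v'$ such that $F(x)=\langle x^jv,v'\rangle/m_j$ has $F(z)=1$. Since $|F(x)|\le\|x\|_j^j$,
\[
|F(z+\zeta)e^{-j\ell(\zeta)}|\le e^{j\|\zeta\|_j^2/2}.
\]
Cauchy's estimate at radius $j^{-1/2}$ yields, for $\|\zeta_i\|_j\le1$,
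\[
j^{-p}\partial_{\zeta_1}\cdots\partial_{\zeta_p}F(z)=\ell(\zeta_1)\cdots\ell(\zeta_p)+O(j^{-1/2}).
\]
Up to a factor $1+O(1/j)$, the left side is $m_j^{-1}$ times the matrix element of the symmetrization of $\zeta_1\cdots\zeta_pz^{j-p}$. By (\ref{short}), removing the symmetrization changes it by $O(R^{-1/8})$, and shorter words contribute $O(R^{-1/4})$.

Now apply a relation in $U(S)$ of degree $p$, or an $H$-translate of one, to $z^{j-p}v$. If its letters have $j$-norm at most $Q\ge1$, its symbol $f$ satisfies
\begin{equation}\label{appr}
|f(\ell)|\le C_f\,Q^pR^{-\alpha/2}.
\end{equation}

\emph{(v) Recentring.} Put $\varphi(g)=\|(\ell\circ g)|_W\|$ for $\|g\|\le\sqrt k$. We claim that
\begin{equation}\label{frame}
\|\ell|_{\Lambda\le\lambda}\|\le C\lambda^C\sup_{\|g\|\le C\lambda^C}\varphi(g).
\end{equation}
Let $\|gx\|\le C\|g\|^{C_0}\|x\|$. By the open mapping theorem for the Schwartz algebra, a unit vector $x$ with $\Lambda\le\lambda$ can be written as $\sum_i\int f_i(g)\,gw_i\,dg$, with $w_i$ a basis of $W$ and $\int|f_i|\,\|g\|^{C_0+1}\le C\lambda^C$. The part of the integral beyond $\|g\|=C\lambda^C$ has norm at most $1/2$, if $C$ is large. Apply the projection onto $\Lambda\le\lambda$, which is convolution on $K_H$ with a function of $L^1$ norm at most $C\lambda^C$. Then apply $\ell$ and absorb the tail on the left. This proves (\ref{frame}).

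Let $s'$ be the exponent $s+C$ in (\ref{an}), and let $g_0$ maximize $\varphi(g)\|g\|^{-2s'}$. By (\ref{low}), (\ref{frame}) and $\lambda^s=4R^{2\eta}$, the maximum is at least $R^{-C\eta}$. Together with (\ref{an}) this gives, for each fixed $g$ and large $R$,
\[
\varphi(g_0)\ge R^{-C\eta},\qquad \|g_0\|^{s'}\le R^{C\eta},\qquad \varphi(g_0g)\le\varphi(g_0)\|g\|^{2s'} .
\]
By (\ref{ell}), a subsequence of the families $\ell(g_0gx)/\varphi(g_0)$ converges locally, with all derivatives, for every $x\in S$. The limit $\ell_g$ is covariant and nonzero at $g=1$, hence nonzero everywhere by analyticity. For these normalized families the error (\ref{appr}) is $O(R^{Cp_0\eta-\alpha/2})$, which tends to zero for small $\eta$. Thus every $\ell_g$ kills the symbols of relations in $U(S)$ of degree at most $2p_0$.

\emph{(vi) Extension to $\f h$.} Choose $w\in S$ with $\ell_g(w)=1$, and use (\ref{key}) to define $\xi_g(X)=\sum\ell_g(x_i)\ell_g(x_i')$. By (\ref{key}), every word containing a letter of $S$ is a sum of words in $S$ of no greater length. Let $u$ be a relation of degree $p\le p_0$. In $w^pu$, pair each letter from $\f h$ with a letter $w$ and eliminate it in this way. The result is a relation in $U(S)$ whose term of degree $2p$, evaluated at $\ell_g$, is the symbol of $u$ at $(\xi_g,\ell_g)$. So $(\xi_g,\ell_g)$ is a classical state. The symbol of (\ref{key}) determines $\xi_g$ uniquely and smoothly. Differentiating that equation and using its stability under $\ad\f h$ shows that $\xi_g$ is covariant.
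\end{proof}

\section{Classical States and the Highest Root}

We now deform the state just found into a highest weight vector. Write $\f h_y=\{X\in\f h:y([X,\f L])=0\}$. The linear terms of the curves (\ref{nil}) fill $\f h_y^\perp$.

\begin{lemma}\label{xi}
A classical state with $\xi=0$ has $\ell=0$.
\end{lemma}

\begin{proof}
Suppose $y=(0,\ell)$ with $\ell\ne0$. If $w$ is an eigenvector of an element of $\f z$ with nonzero eigenvalue, then all formal translates of $y$ vanish on $w$. So $\ell$ kills the ideal generated by $w$, which is impossible. Hence $\f z$ acts nilpotently, and $\Omega_{\f h}$ has the single eigenvalue $\gamma$ on $S$.

Leading terms in (\ref{nil}) show that $\f v=\f h_y^\perp$ consists of nilpotent elements. As before, $\f h_y$ is parabolic with nilradical $\f v$. Since a Borel subalgebra kills $\ell$, we have $\gamma=0$. Also $\f v\ne0$, since $S$ has no trivial quotient.

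Let $\mathcal T$ be $\f L$ modulo the radical of $\omega(z,z')=y([z,z'])$. The differential at $y$ of the symbol of (\ref{key}) lies in this radical, and equals $\ell(w)X$ modulo $S$. So $\mathcal T$ is a quotient of $S$ as an $\f h_y$-module. It contains the isotropic submodule $\mathcal T_0=\f h/\f h_y$.

For $x\in\mathcal T_0^\perp$, take $z(\tau)=\tau x+\tau^2x'$ in (\ref{nil}) and vary $x'$. The leading terms show that $\mu+\f v$ consists of nilpotent elements, where $(\mu,X)=\frac12\omega(x,[x,X])$. Hence $\mu$ is a nilpotent element of $\f v^\perp=\f h_y$.

Choose $h$ central in a Levi factor of $\f h_y$, with $(h,Y)=\operatorname{tr}(\ad Y|_{\f v})$ on $\f h_y$. Then $(h,\mu)=0$. Polarization gives $h\mathcal T_0^\perp\subset\mathcal T_0^{\perp\perp}=\mathcal T_0$. Thus $h$ has negative eigenvalues on $\mathcal T_0$, is zero on $\mathcal T_0^\perp/\mathcal T_0$, and has positive eigenvalues on $\mathcal T/\mathcal T_0^\perp\cong\mathcal T_0^*$.

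Consequently the lowest $h$-eigenspace of $\f h$ is an $\f h_y$-quotient of $\mathcal T$. So $S^*$ contains a highest weight vector whose weight is the highest root of a simple ideal. Its Casimir eigenvalue is nonzero, contradicting $\gamma=0$.
\end{proof}

\begin{prop}\label{embed}
As a module, $V$ embeds in some $\Gamma(a,b,c)$ with $P\subset P_{abc}$.
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the set of covariant families of classical states with $\ell_g\ne0$ and $|\xi_1|=1$. It is nonempty by Proposition \ref{exist} and Lemma \ref{xi}. The group $H$ acts on it by translation and rescaling. We first show that it is compact.

The Nullstellensatz holds in countably many variables over $\C$. By Lemma \ref{xi}, for a basis of $W$ we therefore have $w^p=\sum X_if_i$ on classical states, with $X_i\in\f h$ and $f_i$ homogeneous of degree $p-1$. Put $\psi(r)=\sup_{\mathcal B_r}\varphi$. This identity and (\ref{key}), combined with (\ref{ell}), give for $r+\delta\le2$
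\[
1+\psi(r)\le C\delta^{-C}\bigl(1+\psi(r+\delta)\bigr)^{1-1/p},\qquad
\psi(r)\le C\delta^{-C}\psi(r+\delta)^2 .
\]
We iterate these as in De Giorgi's method. The first, along $r_i=2-2^{-i}$, gives $\psi(1)\le C$. The second, along $r_i=\frac12+2^{-i-1}$, shows that a sufficiently small $\psi(1)$ would force $\psi(\frac12)=0$. Thus $1/C\le\psi(1)\le C$ on $\mathcal Z$. Translation gives $\varphi(g)\le C|\xi_g|$, and compactness follows from (\ref{ell}).

Restrict to the closed invariant subset of $\mathcal Z$ where $\dim\f h_y$ is maximal, $y$ being the value at $1$. There $y\mapsto(\C\xi,\f h_y)$ is continuous and equivariant. A connected real triangular group has a fixed point in every nonempty compact invariant subset of a product of Grassmannians.\cite{Vi} So we obtain a state for which $\C\xi$ and $\f h_y$ are stable under $\f b\cap\f h$. After scaling, $\xi=E_\theta$, where $\theta$ is the highest root of a simple ideal of $\f h$. This ideal is the middle block of some $P_{abc}\supset P$.

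Let $Z\in\f h_y^\perp$ be diagonal. By (\ref{nil}) there is a nilpotent curve $E_\theta+\tau Z+O(\tau^2)$. Apply $\tau^{-1}\Ad(\tau^{\theta^\vee/2})$ and set $\tau=0$. We obtain a nilpotent element $E_\theta+Z+\zeta E_{-\theta}$, $\zeta\in\C$. This forces $Z\in\C\theta^\vee$. Since $\f h_y$ is a sum of weight spaces, it contains the kernel of $\theta$ in the Cartan subalgebra of $\f h$. By Borel invariance it contains every positive root space other than that of $\theta$. It contains $E_\theta$ as well, because $(\xi(\tau),\xi(\tau))=0$ gives $(\xi,\f h_y^\perp)=0$. Therefore $\f n\ell=0$.

The classical states in the finite-dimensional space $\C E_\theta\oplus(S/\f nS)^*$ form an algebraic cone. By Lemma \ref{xi}, its projectivization misses a hyperplane, and so is finite. The Cartan subalgebra of $\f g$ preserves the cone, hence each of its lines. So $\ell$ has the same weight $\theta$ as $\xi$.

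It remains to determine the signs. For $m\in M_0$, the pair $(\xi,\theta(m)^{-1}m\ell)$ is again a classical state. Expand $\theta(m)^{-1}m\ell=\sum\epsilon(m)\ell_\epsilon$ in characters and insert it in the symbol of (\ref{key}). One side is linear in $\ell$ and the other quadratic. So every character that occurs is a product of two that occur. By (\ref{crt}), all their extensions to $M$ belong to $\Sigma$. The coset $\Sigma$ therefore meets $\Sigma\cdot\Sigma$, and so contains $1$. Lemma \ref{lang}(b) completes the proof.
\end{proof}

\section{Local Algebra Dimension}

We drop the assumption of the last two sections. If $S$ has a nonzero finite-dimensional quotient module, Frobenius reciprocity embeds $V$ in the sections of a finite-rank bundle over a finite cover of $G/P$. Otherwise Proposition \ref{embed} gives such an embedding over $G/P_{abc}$. In both cases the base has dimension $d'\le d=\dim G/P$.

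\begin{lemma}\label{count}
Any such embedding forces $d'=d$ and $\dim S<\infty$.
\end{lemma}

\begin{proof}
Weyl's law for the $K$-types and finite generation over $U(\f n)$ give $\dim V/\f n^jV\le Cj^{d'}$. Let $D=(S/\f n^iS)^*$. On the $\f b$-stable space $U_j(\f g)D$, the real parts of the eigenvalues of $\rho^\vee$ lie in an interval of length $2nj+C_D$. Any larger power of $\f n$ kills this space. Proposition \ref{local}(a) now gives
\[
\binom{j+d}{d}\dim D\le C\,(2nj+C_D)^{d'} .
\]
Letting $j\to\infty$ shows that $d'=d$, and bounds $\dim D$ independently of $i$. Since $\bigcap\f n^iS=0$, the lemma follows.
\end{proof}

\begin{prop}\label{final}
$V$ is isomorphic to some $\Gamma(a,b,c)$, simultaneously as a module and as a Lie algebra.
\end{prop}

\begin{proof}
Now $S$ is finite-dimensional and simple, so $\f l$ acts through a homomorphism $\pi:\f l\to S$. If $\pi=0$, Lemma \ref{lang}(a) gives $\dim S\le1$, which is absurd. If $\pi(Z)\ne0$ with $Z\in\f z$, the Killing form turns $\pi(Z)$ into a $(\f b,M_0)$-invariant functional. By (\ref{crt}) this also contradicts Lemma \ref{lang}(a). So $\pi(\f z)=0$, and $\pi$ is nonzero on a simple ideal $\f s$. In the same way $\pi(E_\theta)$ gives $1\in\Sigma$. Hence $V\subset\Gamma(a,b,c)$ as a module, and $P=P_{abc}$ by Lemma \ref{count}.

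Let $\nu$ be an $\f l$-highest weight of $S^*$. Then $\nu+\rho$ is a permutation of $\theta+\rho$, with the same sum on each block because $\pi(\f z)=0$. As $\theta+\rho$ is non-increasing, each block contains the same entries in both sequences. Thus $\nu=\theta$.

Consider the highest weight vectors in (\ref{crt}). Their characters $\epsilon\in\Sigma\subset\langle\sigma_1,\sigma_2\rangle$ are trivial on the part of $M$ in the connected Levi subgroup. A product of signs has this property only if its indices form a union of blocks. Apart from $1$, this allows only $\sigma_1\sigma_2$ for $(1,2,1)$, which is again trivial on $M$. By the uniqueness in Lemma \ref{lang}(b), the highest weight vectors span a line. So $S=\pi(\f s)$ and $M_0=M$. The homomorphism $V\to S$ now induces an embedding $V\subset\Gamma(a,b,c)$ of Lie algebras, surjective on each fibre.

Let $\mathcal C$ be the algebra of $K$-finite functions $f$ on $G/P$ with $fV\subset V$. The operators $\ad\f s$ generate $\operatorname{End}\f s$. A matrix algebra has a polynomial without constant term whose values are scalar and not all zero.\cite{F} Evaluating it on sums of products of $\ad V$ produces elements of $\mathcal C$. Distinct points have distinct maximal ideals, since their stabilizers differ. By the Chinese remainder theorem, $\mathcal C$ separates points.

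Choose a finite-dimensional $K$-stable $E\subset\mathcal C$ such that evaluation at the base point, $e\in E^*$, has stabilizer exactly $K\cap P$. The moment map vanishes at $e$, because its value is fixed by $M$ and $\f{so}(n)^M=0$ for $n\ge3$. By the Kempf--Ness theorem,\cite{KN} the orbit $K_\C e$ is then closed, with stabilizer $(K\cap P)_\C$. So $E$ generates all $K$-finite functions on $G/P$. Thus $V$ is a module over the coordinate ring of this orbit. By $K_\C$-invariance it surjects on every fibre, so it is all of $\Gamma(a,b,c)$.
\end{proof}

\section{Hypergravity}

Propositions \ref{irr} and \ref{final} give the classification.

\begin{theorem}
For $n\ge3$, the hypergravity algebras are exactly the following $\Gamma(a,b,c)$ and their mirror images $\Gamma(c,b,a)$:
\[
\begin{array}{ll}
(1,\,n-1,\,0), & n\ge3,\\
(2,\,n-2,\,0)\ \text{ and }\ (n-2,\,2,\,0), & n\ge4,\\
(1,\,n-2,\,1), & n\ge5\text{ odd},\\
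(1,\,n-3,\,2), & n\ge6\text{ even}.
\end{array}
\]
Distinct triples give inequivalent representations, and each representation determines its bracket up to a factor. None is spinorial or unitarizable. The compatible real form is unique, and its smooth completion has no positive definite form invariant under the adjoint action.
\end{theorem}

\begin{proof}
The list is that of Proposition \ref{irr}, without the finite-dimensional case $a=c=0$. The infinitesimal character determines the dominant weight $\rho+\theta$, and hence the triple. Uniqueness of the bracket and of the real form then follows from Schur's lemma.

On the open Bruhat cell a section is an $\f s$-valued function. The centre of the Levi subgroup dilates its argument and acts trivially on its values. Under a contraction, a section therefore tends locally uniformly to its value at the origin. Pairing with a compactly supported smooth density gives a matrix coefficient with a nonzero limit at infinity. By the Howe--Moore theorem,\cite{HM} the matrix coefficients of a nontrivial irreducible unitary representation vanish at infinity. So $V$ is not unitarizable.

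The real form has fibre $\f{sl}(b,R)$. Using cut-off functions, we find smooth real sections with $[h,x]=2x$ and $x\ne0$. Any invariant symmetric form then has $\langle x,x\rangle=0$.
\end{proof}

The algebra $\Gamma(1,n-1,0)$ consists of traceless $(1,1)$-tensor fields on $RP^{n-1}$, so all diffeomorphisms of that space act linearly on its smooth completion. For $\overline{SL}(4,R)$ the four solutions are the $\f{sl}(3)$-valued fields on $RP^3$ and on its dual, and the two kinds of $\f{sl}(2)$-valued fields on the Grassmannian of planes.

For $n=3$ the two solutions differ only in the sign of the shears, and have the same commutators. Choose a basis $e_k$, $k=0,\pm2$, of $\f s$ with
\[
[e_{k'},e_{k''}]=\tfrac12(k'-k'')e_{k'+k''},\qquad e_{\pm4}=0 .
\]
We can arrange that $e^{-i\phi J_3}$ acts on $e_k$ by $e^{ik\phi}$, and that $e^{-i\pi J_2}$ sends $e_k$ to $-e_{-k}$. In terms of Wigner functions on $SO(3)$, the sections are spanned by
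\[
L_{(jkm)}=D^j_{mk}\,e_k-(-1)^jD^j_{m,-k}\,e_{-k},\qquad L_{(j,-k,m)}=(-1)^{j+1}L_{(jkm)} .
\]
A basis is given by $k=0$ with $j$ odd, and $k=2$ with $j\ge2$. The spin content is $1,2,3^2,4,5^2,\dots$. The product rule for Wigner functions gives
\begin{multline*}
[L_{(j'k'm')},L_{(j''k''m'')}]=\sum_{j,k,m}(-1)^m(2j+1)
\begin{pmatrix}j&j'&j''\\-m&m'&m''\end{pmatrix}\\
\times\left\{\frac{k'-k''}2\begin{pmatrix}j&j'&j''\\-k&k'&k''\end{pmatrix}
-(-1)^{j''}\frac{k'+k''}2\begin{pmatrix}j&j'&j''\\-k&k'&-k''\end{pmatrix}\right\}L_{(jkm)} .
\end{multline*}
In particular, the bracket of the spin-$2$ generators has a nonzero spin-$1$ part.

In the original ansatz\cite{S} the coefficient of the two $3j$ symbols depends on $j,j',j''$ alone. For integer spins with $j'=j''$, its right side is symmetric in the two generators, and must therefore vanish. Hence no choice of $\Delta$ gives a hypergravity algebra: the dependence on $k'$ and $k''$ above is necessary.

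Gauge potentials and field strengths can be defined for each algebra in the theorem. We make no claim about their renormalizability. A version of Hypergravity with a unitary multiplet of generators would have to give up irreducibility or the polynomial bound (\ref{poly}).

\end{document}
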